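\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ri}{\mathrm{r}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wht}{\widehat}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Solitons that are not quasi-Einstein limits]
{Compact Ricci solitons that are not limits of base metrics for Einstein warped products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The base of an Einstein warped product with $a$-dimensional fiber satisfies the quasi-Einstein
equation $(-a/f)\nabla df+\ri=\lambda g$, whose formal limit as $a\to\infty$ is the gradient Ricci
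soliton equation. The conformally K\"ahler base metrics of L\"u, Page and Pope do converge to the
Koiso-Cao soliton. We show that not every compact shrinking soliton arises in this way. In dimension
$23$, and in all dimensions $n\geq 25$, there is such a soliton with a $C^\infty$ neighborhood
containing no quasi-Einstein metric, for any value of $a$. In dimension $28$ it can be taken locally
K\"ahler. The obstruction occurs at order $a^{-2}$, and is an explicit system of quadratic equations
whose coefficients involve two moments of the soliton potential. The examples are finite quotients of
products containing two copies of a K\"ahler-Ricci soliton with second Betti number one.
\end{abstract}

\maketitle

\section{Introduction}

On a compact connected manifold, a Riemannian metric $g$ with Ricci tensor $\ri$ and a smooth positive
function $f$ form a {\em quasi-Einstein pair} if
\begin{equation}\label{qe}
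(-a/f)\nabla df+\ri=\lambda g
\end{equation}
for constants $\lambda$ and $a\neq0$. We then call $g$ a {\em quasi-Einstein metric}. The base of any
Einstein warped product satisfies \eqref{qe}, with $a$ the dimension of the fiber. Conversely, by Kim
and Kim \cite{kk}, every solution with integer $a\geq2$ is such a base (see also \cite{csw}). In terms
of $v=-a\log f$ the equation reads $\ri+\nabla dv-a^{-1}dv\otimes dv=\lambda g$, so its formal limit as
$a\to\infty$ is the equation of a gradient Ricci soliton.

Besse \cite{bes} asked for compact Einstein warped products with nonconstant warping function.
Examples of small dimension are due to B\"ohm \cite{bohm}, and examples with $a$ arbitrarily large to
L\"u, Page and Pope \cite{lpp}. Maschler \cite{mas} classified, under natural hypotheses, the
quasi-Einstein metrics conformal to K\"ahler metrics. He expected the metrics of \cite{lpp} to be
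conformally K\"ahler, and this was confirmed by Batat, Hall, Jizany and Murphy \cite{bhjm}.

Case \cite{case1} showed that the four-dimensional metrics of \cite{lpp} converge, as $a\to\infty$, to
the K\"ahler-Ricci soliton of Koiso and Cao. Asking how typical such families are, he proved a
precompactness theorem \cite{case2}, by which suitably bounded noncollapsing sequences of compact
quasi-Einstein metrics with $a\to\infty$ subconverge to shrinking solitons. Solitons have since guided
the search for Einstein warped products. Hall \cite{hall} constructed quasi-Einstein analogues of the
Dancer-Wang solitons, and the corresponding problem for the Wang-Zhu soliton is posed in \cite{bhjm}.
These works lead to the converse of Case's theorem: {\em is every compact shrinking Ricci soliton a
limit of quasi-Einstein metrics?} To our knowledge, no obstruction was previously known. We show that
the answer is no.

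\begin{Main}\label{A}
For $n=23$, and for every $n\geq25$, there is a compact $n$-manifold with a shrinking gradient Ricci
soliton metric $g$, and a $C^\infty$ neighborhood of $g$, in which no metric satisfies \eqref{qe} for
any $a\neq0$, any $\lambda$ and any positive function $f$. In particular, no metric near $g$ is the base
of an Einstein warped product. For $n=28$ there is such a soliton which is locally K\"ahler and has
fundamental group $\mathbb Z_4$.
\end{Main}

As \eqref{qe} is invariant under diffeomorphisms, these solitons are also not smooth Cheeger-Gromov
limits of quasi-Einstein manifolds.

To state the obstruction behind Theorem \ref{A}, call $(X,g,u)$ a {\em normalized soliton} if $X$ is
compact and connected, $\ri+\nabla du=g/2$, and $\av{u}=0$. Here $\av{\,\cdot\,}$ is the mean value for
the measure $e^{-u}dV_g$. Put
\[
\sigma=\av{u^2},\qquad \tau=\av{u^3},\qquad p=\sigma-\tau/2 .
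\]
A {\em Killing potential} on a K\"ahler manifold is a real function $\phi$ for which $J\nabla\phi$ is a
Killing field. Below, a subscript $i$ refers to the factor $X_i$ of a product, and
$n_i=\dim_{\mathbb R}X_i$.

\begin{Main}\label{B}
Let $(M,g,u)$ be a product of normalized solitons $X_1,\dots,X_q$, at least two of which are not
Einstein. Assume that each $X_i$ is either a round real projective space, or is K\"ahler with
$b_2(X_i)=1$ and $|u_i|\leq4/3$. Let $\Gamma$ be a finite group of isometries of $M$ which permutes the
factors. Assume that the subgroup preserving every factor fixes no Killing potential of a K\"ahler
factor $X_i$, apart from the affine functions of $u_i$.

Suppose there are $\Gamma$-invariant quasi-Einstein pairs whose metrics converge smoothly to $g$. Then
the system
\begin{equation}\label{system}
\tau_i(n_j-\tau_j)\,(x_{ij}^2-\eta)=4p_ip_j\,(2x_{ij}x_{ji}+x_{ji}^2+\eta),\qquad i\neq j,
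\end{equation}
has a real solution $(x,\eta)\neq(0,0)$ such that $\eta\geq0$, the array $(x_{ij})$ is invariant under
the permutations induced by $\Gamma$, and $x_{ij}=0$ whenever $X_i$ is Einstein.
\end{Main}

For two factors, \eqref{system} always has the solutions $\eta=1$, $x_{12}=-x_{21}=\pm1$. These
reflect the fact that quasi-Einstein metrics near $X_1$ and $X_2$ combine into one near $X_1\times X_2$
by warping either factor over the other (cf.\ the product constructions in \cite{case1}). Doing so
requires an ordering of the factors. In our examples a deck transformation exchanges two factors, and
\eqref{system} has no symmetric solution. The examples are thus locally reducible and not simply
connected. Whether a simply connected example exists is not decided here.

The proof proceeds as follows. A conformal change removes the term $dv\otimes dv$, as in \cite{mas}, and
turns \eqref{qe} into a Ricci-Hessian equation which differs from the soliton equation only at order
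$a^{-2}$ (Section \ref{conf}). The tensors $u_i\ri_j$ are infinitesimal deformations of a product
soliton (Section \ref{kernel}), and the cubic term of Perelman's entropy on their span can be computed
exactly (Section \ref{cubic}). Balancing this term against the perturbation gives \eqref{system}
(Section \ref{proofB}). We do not know whether the factors have infinitesimal deformations of their own,
and we avoid the issue by testing the equation against tensors that move with the metric. Finally, we
estimate $\sigma$ and $\tau$ for two varieties of Pasquier (Section \ref{examples}).

Second order obstructions to deformation go back to Koiso \cite{koiso1}, whose example is a product of
Einstein manifolds. For solitons, the deformation theory and its obstructions were developed by Podest\`a
and Spiro \cite{ps}, Kr\"oncke \cite{kr}, and Sun and Zhu \cite{sz}. Our argument follows their general
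scheme.

\section{The soliton operator}\label{op}

Let $g$ be a metric, with scalar curvature $R$, and let $F$ be a function. Write
$\Delta_F=\tr\nabla^2-\nabla_{\nabla F}$ and $\dv_F=e^F\circ\dv\circ\, e^{-F}$. For symmetric
$2$-tensors, $h\cdot k$ is the pointwise inner product and $hk$ the composition as endomorphisms. Set
\[
S=S(g,F)=\ri+\nabla dF-g/2,\qquad Lh=\Delta_Fh+2\Rm(h),
\]
where the curvature action is normalized by $\Rm(g)=\ri$. The operator $L$ is self-adjoint for
$e^{-F}dV_g$. It is related to the Lichnerowicz Laplacian $\Delta_Lh=\Delta h+2\Rm(h)-\ri h-h\ri$ by
\begin{equation}\label{lich}
\Delta_Lh-\Lie_{\nabla F}h=Lh-h-Sh-hS.
\end{equation}
We identify vector fields with $1$-forms. The usual soliton identities will be needed with their error
terms.

\begin{Lemma}\label{ident}
Under a variation $\dot g=h$, $\dot F=\frac12\tr h+\phi$, one has
\begin{equation}\label{lin}
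\dot S=-\tfrac12Lh+\tfrac12(Sh+hS)+\tfrac12\Lie_{\dv_Fh}\,g+\nabla d\phi .
\end{equation}
Moreover, with $D\ri$ the linearization of the Ricci tensor at $g$,
\begin{equation}\label{err}
\begin{gathered}
d(\Delta_FF+F)=2\dv_FS-d\tr S,\qquad \dv_F\ri=d\tr S-\dv S,\\
L\ri-\ri=S\ri+\ri S-2D\ri(S).
\end{gathered}
\end{equation}
\end{Lemma}

\begin{proof}
Recall that $2D\ri(h)=-\Delta_Lh+\Lie_{\dv h}\,g-\nabla d\tr h$. The variation of
$2\nabla dF=\Lie_{\nabla F}g$ is $\Lie_{\nabla F}h-\Lie_{h(\nabla F)}g+2\nabla d\dot F$. Together with
\eqref{lich} this gives \eqref{lin}. The first two identities in \eqref{err} follow from
$\dv\ri=dR/2$ and $\dv\nabla dF=d\Delta F+\ri(\nabla F)$. Lastly, $2D\ri(\ri)=-\Delta_L\ri$,
$2D\ri(\nabla dF)=\Lie_{\nabla F}\ri$ and $D\ri(g)=0$. Hence
$-2D\ri(S)=\Delta_L\ri-\Lie_{\nabla F}\ri$, and \eqref{lich} gives the third identity.
\end{proof}

On a normalized soliton of dimension $n$ we therefore have
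\begin{equation}\label{sol}
\Delta_uu=-u,\qquad \dv_u\ri=0,\qquad L\ri=\ri .
\end{equation}
These give $R+|du|^2=u+n/2$, \ $2\ri(\nabla u)=dR$ and $\Delta_uR+2|\ri|^2=R$. Integration by parts
then yields
\begin{equation}\label{moments}
\begin{gathered}
\av{|du|^2}=\sigma,\qquad \av{u|du|^2}=\tau/2,\qquad \av{R}=n/2-\sigma,\\
\av{uR}=\av{u|\ri|^2}=2\av{\ri(\nabla u,\nabla u)}=p .
\end{gathered}
\end{equation}
On a soliton, the variation induced by a vector field $\xi$ has $\dot S=0$. By \eqref{lin},
$L(\Lie_\xi g)$ is then again a Lie derivative of $g$. Being self-adjoint, {\em $L$ preserves the
kernel of $\dv_u$}.

\section{Reduction to a Ricci-Hessian equation}\label{conf}

The conformal change below is of the kind used in \cite[Section 2]{mas}; see \cite{case1} for a
systematic conformal treatment of \eqref{qe}. The point here is that it also cancels all terms of order
$a^{-1}$.

\begin{Proposition}\label{reduce}
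Let $(M,g,u)$ be a normalized soliton. Let $(\wht g_\nu,f_\nu)$ be quasi-Einstein pairs with
$\wht g_\nu\to g$ smoothly and $\ep_\nu=1/a_\nu\to0$. Along a subsequence, there are metrics $g_\nu$ and
functions $F_\nu$, $\psi_\nu$, converging smoothly to $g$, $u$ and $u^2/4$ respectively, such that
\begin{equation}\label{rh}
S(g_\nu,F_\nu)=\ep_\nu^2\,\psi_\nu\,g_\nu .
\end{equation}
They are invariant under every diffeomorphism preserving $(\wht g_\nu,f_\nu)$.
\end{Proposition}

\begin{proof}
We drop the index $\nu$, and until further notice all operators refer to $\wht g=\wht g_\nu$. The trace
of \eqref{qe} is $\Delta f=\ep(R-n\lambda)f$. Integrating shows that $n\lambda$ lies between the extrema
of $R$, so $\lambda$ is bounded. If $f$ is scaled to have mean $1$ for $dV_{\wht g}$, Schauder estimates
give $\|f-1\|_{C^{k+2,\alpha}}\leq C_k|\ep|\,\|f\|_{C^{k,\alpha}}$. So $v=-a\log f$ is bounded in every
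$C^k$. Along a subsequence, $v$ and $\lambda$ converge to a potential and a soliton constant for $g$.
Hence $\lambda\to1/2$ and $dv\to du$. After rescaling $\wht g$ we may assume $\lambda=1/2$, that is,
$S(\wht g,v)=\ep\,dv\otimes dv$.

The first identity in \eqref{err} now says that $(1-2\ep\Delta_vv)e^{-2\ep v}$ is constant. This is the
first integral of \cite{kk}. The constant is positive for large $\nu$, so by adding a constant to $v$ we
arrange that
\begin{equation}\label{kim}
1-2\ep\Delta_vv=e^{2\ep v}.
\end{equation}
As $\Delta_vv\to-u$, it follows that $v\to u$ smoothly.

Let $b=\ep/2+O(\ep^2)$ be the small root of $2b+(n-2)b^2=\ep$, and put
\[
g_\nu=e^{2bv}\,\wht g,\qquad F_\nu=(1+(n-2)b)\,v .
\]
The Ricci tensor of $g_\nu$ and the $g_\nu$-Hessian of $v$ are, respectively,
\begin{gather*}
\ri-(n-2)(b\nabla dv-b^2dv\otimes dv)-(b\Delta v+(n-2)b^2|dv|^2)\,\wht g,\\
\nabla dv-2b\,dv\otimes dv+b|dv|^2\,\wht g .
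\end{gather*}
Therefore, using \eqref{kim} in the last step,
\begin{align*}
S(g_\nu,F_\nu)+\tfrac12g_\nu
&=\ri+\nabla dv-\ep\,dv\otimes dv-b(\Delta_vv)\,\wht g=\left(\tfrac12-b\Delta_vv\right)\wht g\\
&=\tfrac12\left[(1-b/\ep)\,e^{-2bv}+(b/\ep)\,e^{2(\ep-b)v}\right]g_\nu .
\end{align*}
In the bracket the terms linear in $v$ cancel. It equals
$1+2b(\ep-b)v^2+O(\ep^3)=1+\ep^2v^2/2+O(\ep^3)$ in every $C^k$, which proves \eqref{rh}.
\end{proof}

For the solitons of Theorem \ref{B}, the hypothesis on $a_\nu$ is automatic.

\begin{Lemma}\label{large}
Let $(M,g)$ be a compact connected Riemannian product with at least two factors that are not Einstein.
If $(\wht g_\nu,f_\nu)$ are quasi-Einstein pairs and $\wht g_\nu\to g$ smoothly, then $|a_\nu|\to\infty$.
\end{Lemma}

\begin{proof}
Otherwise, along a subsequence, $a_\nu\to a\in\mathbb R$ and, as above, $\lambda_\nu\to\lambda$. The
tensors $T_\nu=\wht\ri_\nu-\lambda_\nu\wht g_\nu$ converge smoothly to $T=\ri-\lambda g$. This is a sum
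of tensors $T_j$ on the factors, and we may assume that neither $T_1$ nor $T_2$ vanishes identically.

Suppose $a\neq0$, and normalize $\max f_\nu=1$. By elliptic estimates, a subsequence converges to a
nonzero solution of $a\nabla df=fT$. The off-diagonal blocks of $\nabla df$ vanish, so $f$ is a sum of
functions $f_j$ on the factors, and $a\nabla df_j=fT_j$. Taking $j=1$, at a point of the first factor
where $T_1\neq0$, shows that all $f_j$ with $j\neq1$ are constant. Taking $j=2$ shows that $f_1$ is
constant too. Then $T=0$, a contradiction.

Suppose $a=0$, and put $w=\log f_\nu$. Differentiating $a_\nu\nabla df_\nu=f_\nu T_\nu$ gives, for the
metric $\wht g_\nu$,
\[
dw(Y)\,T_\nu Z-dw(Z)\,T_\nu Y-a_\nu\Rm(Y,Z)\nabla w=(\nabla_ZT_\nu)Y-(\nabla_YT_\nu)Z .
\]
Choose a closed ball on which $T$ has rank at least two. There the map $\xi\mapsto\xi\wedge T$ is
injective on covectors, so the displayed identity bounds $dw$ uniformly for large $\nu$. Hence
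$T_\nu=a_\nu(\nabla dw+dw\otimes dw)$ tends to zero as a distribution on the interior of the ball, again
a contradiction.
\end{proof}

\section{Infinitesimal deformations of product solitons}\label{kernel}

We begin with an inequality familiar from the stability theory of K\"ahler-Einstein metrics
\cite{koiso2,dww}. The proof is included since we need it without the Einstein condition.

\begin{Lemma}\label{anti}
On a compact K\"ahler manifold, every $J$-anti-invariant symmetric $2$-tensor $k$ satisfies
$\int\left(|\nabla k|^2-2\Rm(k)\cdot k\right)dV\geq0$.
\end{Lemma}

\begin{proof}
Let $T(Y,Z,V)=(\nabla_Yk)(Z,V)$. Let $T^+$ and $T^-$ be its $J$-invariant and $J$-anti-invariant parts
with respect to the first two arguments, and let the superscript $t$ denote transposition of these
arguments. In the last two arguments, $T^+$ is $J$-anti-invariant while $(T^+)^t$ is $J$-invariant.
These two tensors are thus orthogonal, and $T\cdot T^t=T^-\cdot(T^-)^t\leq|T^-|^2$. Integration by parts
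and the Ricci identity give
\begin{gather*}
\int T\cdot T^t=\int\left(|\dv k|^2+\Rm(k)\cdot k-(\ri k)\cdot k\right),\\
\int\left(|T^+|^2-|T^-|^2\right)
=-\int\sum k(e_b,e_c)\,(\nabla^2_{e_a,Je_a}k)(Je_b,e_c)=2\int(\ri k)\cdot k .
\end{gather*}
Here $(e_a)$ is an orthonormal frame, and we used that $\sum_a\nabla^2_{e_a,Je_a}$ is the derivation
acting on vectors by $-J\ri$. Consequently
$\int|T|^2=2\int(|T^-|^2+(\ri k)\cdot k)\geq2\int\Rm(k)\cdot k$.
\end{proof}

In the next proposition, the treatment of $J$-invariant tensors is that of Hall and Murphy \cite{hm}.
Related weighted formulas appear in \cite{no,lt}.

\begin{Proposition}\label{spectrum}
Let $(X,g,u)$ be one of the factors in Theorem \ref{B}. Then:
\begin{enumerate}
\item[(i)] $-\Delta_u\geq1$ on functions of mean zero. The eigenspace $\mathcal E$ for the eigenvalue $1$
consists of the Killing potentials of mean zero if $X$ is K\"ahler, and is zero otherwise.
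\item[(ii)] $L\leq1$, and the eigenspace of $L$ for the eigenvalue $1$ is spanned by $\ri$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The normalized $\mathbb RP^d$ has sectional curvature $\kappa=1/(2d-2)$ and first nonzero eigenvalue
$(d+1)/(d-1)$. On it, $L(\phi g)=(\Delta\phi+\phi)g$, while $L=\Delta-2\kappa$ on trace-free tensors.
Both claims follow.

Let $X$ be K\"ahler. Then (i) is Futaki's weighted Poincar\'e inequality with its equality case
\cite[Section 2.4]{fut}, applied to real functions. For (ii), note that $L$ preserves the splitting into
$J$-invariant and $J$-anti-invariant tensors.

Identify a $J$-invariant $h$ with the form $h(J\cdot,\cdot)$. As $\nabla u$ is holomorphic, \eqref{lich}
identifies $1-L$ with $d\delta+\delta d+\Lie_{\nabla u}=d\delta_u+\delta_ud$, where $\delta_u$ is the
adjoint of $d$ for $e^{-u}dV$. This operator is nonnegative, and by Hodge theory its kernel on $2$-forms
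has dimension $b_2=1$. By \eqref{sol} the kernel contains the Ricci form.

For $J$-anti-invariant $h$, apply Lemma \ref{anti} to $k=e^{-u/2}h$. Since $\Delta u=|du|^2-u$,
integration by parts gives
\[
\int|\nabla h|^2e^{-u}dV=\int\left(|\nabla k|^2-\tfrac14(|du|^2-2u)|k|^2\right)dV,
\]
and so $\av{Lh\cdot h}\leq\frac14\av{(|du|^2-2u)|h|^2}$. It remains to show that
$\Phi=|du|^2-2u+u^2/2$ is everywhere less than $4$. Bochner's formula gives
$\Delta_u\Phi=2|\nabla du|^2+2u-u^2$. Suppose $du\neq0$ at a maximum point of $\Phi$. There $d\Phi=0$
makes $\nabla u$, and hence $J\nabla u$, an eigenvector of $\nabla du$ with eigenvalue $1-u/2$. Then
$\Delta_u\Phi\geq4-2u>0$, which is impossible. So $du=0$ at the maximum, and $|u|\leq4/3$ gives
$\Phi\leq32/9$.
\end{proof}

Now let $(M,g,u)$ be the product in Theorem \ref{B}, so that $u=\sum u_i$. A function or symmetric
$2$-tensor on $M$ will be called {\em split} if it is a sum of pullbacks from the factors. Let $\pi$ be
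the orthogonal projection onto split objects, for the measure $e^{-u}dV_g$, and call the elements of its
kernel {\em mixed}. On tensors, $\pi$ discards the off-diagonal blocks and averages the $j$th diagonal
block over the factors other than $X_j$. On functions of mean zero it is the sum of the analogous
averages. Thus $\pi$ is bounded in H\"older norms, and commutes with $L$, with $\nabla d$ and with
$\Gamma$. It also preserves the kernel of $\dv_u$, since the $j$th component of $\dv_u\pi h$ is the
average of that of $\dv_uh$ over the other factors.

\begin{Proposition}\label{mixed}
Every mixed, $\Gamma$-invariant tensor $h$ with $Lh=0$ has the form
\begin{equation}\label{hx}
h_x=2\sum_{i\neq j}x_{ij}\,u_i\,\ri_j ,
\end{equation}
where $(x_{ij})$ is $\Gamma$-invariant and $x_{ij}=0$ if $X_i$ is Einstein. Conversely, $Lh_x=0$ and
$\dv_uh_x=0$ for every array $x$.
\end{Proposition}

\begin{proof}
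The operator $L$ preserves the blocks of $h$. On an off-diagonal block it equals $\Delta_u$, so such a
block is parallel. It then vanishes, because no factor has a parallel vector field $\xi\neq0$: for such a
field, $\nabla du(\xi,\xi)=|\xi|^2/2$, which fails at a maximum of $u$.

On the $j$th diagonal block, $L=L_j+\sum_{i\neq j}\Delta_{u_i}$, and this block has mean zero over the
other factors. By Proposition \ref{spectrum} and separation of variables, it equals
$\sum_{i\neq j}\phi_{ij}\ri_j$ with $\phi_{ij}\in\mathcal E_i$. The hypothesis on $\Gamma$ makes
$\phi_{ij}$ a multiple of $u_i$. The tensors $u_i\ri_j$ with $X_i$ not Einstein are linearly independent
and are permuted by $\Gamma$, which gives the invariance of $x$. The converse follows from \eqref{sol}.
\end{proof}

\section{The cubic term of the entropy}\label{cubic}

Given a normalized soliton $(X,g,u)$ and any metric $G$ on $X$, define $F_G$ by
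$e^{-F_G}dV_G=e^{-u}dV_g$, and let
\[
W(G)=\av{R_G+|dF_G|_G^2+F_G}.
\]
Mean values always refer to the fixed measure $e^{-u}dV_g$. Perelman's first variation formula
\cite[Section 1]{per} gives
\begin{equation}\label{first}
dW_G(k)=-\av{S(G,F_G)\cdot k},
\end{equation}
with the inner product of $G$. The following curve is an explicit gradient line of $W$.

\begin{Lemma}\label{curve}
There is a smooth curve of metrics $\gamma(t)$, for small $|t|$, with $\gamma(0)=g$ and
$\dot\gamma(0)=2\ri$, for which $w(t)=W(\gamma(t))$ and $e(t)=\frac14\av{|\dot\gamma(t)|^2_{\gamma(t)}}$
satisfy
\begin{align*}
w(t)&=\frac n2+\Big(\frac n4-\frac\sigma2\Big)t^2+\frac{\tau-n}3\,t^3+O(t^4),\\
e(t)&=\Big(\frac n4-\frac\sigma2\Big)+\frac{\tau-n}2\,t+O(t^2).
\end{align*}
\end{Lemma}

\begin{proof}
Put $z=t/(1+t)$ and $\rho=1-zu$, and let $\Theta_t$ be the flow of the time-dependent vector field
$Y=-(1+t)^{-2}\rho^{-1}\nabla u$. By \eqref{sol}, $\dot\rho+\dv_u(\rho Y)=0$, so $\Theta_t$ pulls
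$\rho e^{-u}dV_g$ back to $e^{-u}dV_g$. Let $\gamma(t)=(1+t)\Theta_t^*g$. Then
$F_{\gamma(t)}=F_t\circ\Theta_t$, where $F_t=u-\log\rho+\frac n2\log(1+t)$. Since
$\nabla\log\rho=t(1+t)Y$, we find
\[
\dot\gamma=\Theta_t^*\left(g+2t^{-1}\nabla d\log\rho\right),\qquad
S(\gamma,F_\gamma)=-\tfrac t2\,\dot\gamma .
\]
In particular $\dot\gamma(0)=g-2\nabla du=2\ri$, and \eqref{first} gives $w'=2te$. It thus suffices to
expand $w$. Changing variables by $\Theta_t$,
\[
w=(1-z)\av{\rho\left(R+|du-d\log\rho|^2\right)}+\av{\rho(u-\log\rho)}-\tfrac n2\log(1-z).
\]
By $R+|du|^2=u+n/2$ and \eqref{moments}, the two mean values equal, up to $O(z^4)$,
\[
\tfrac n2+\sigma z+\sigma z^2+\tfrac\tau2z^3\qquad\text{and}\qquad
-\sigma z-\tfrac\sigma2z^2-\tfrac\tau6z^3 .
\]
Hence $w=\frac n2+(\frac n4-\frac\sigma2)z^2+(\frac n6-\sigma+\frac\tau3)z^3+O(z^4)$. Substituting
$z=t-t^2+O(t^3)$ completes the proof.
\end{proof}

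We return to the product $M$. By \eqref{lin}, \eqref{first} and Proposition \ref{mixed}, the tensors
$h_x$ lie in the kernel of the Hessian of $W$ at $g$.

\begin{Proposition}\label{third}
One has $W(g+h_x)=W(g)+C(x)+O(|x|^4)$, where
\[
C(x)=\sum_{i\neq j}\left(\frac{\tau_i(\tau_j-n_j)}{12}\,x_{ij}^3+p_ip_j\,x_{ij}^2x_{ji}\right).
\]
\end{Proposition}

\begin{proof}
Let $t_j=\sum_{i\neq j}x_{ij}u_i$, a function of the factors other than $X_j$, and consider the metric
$G=\sum_j\gamma_j(t_j)$. Then $G=g+h_x+O(|x|^2)$. As $g$ is critical and $h_x$ is in the kernel of the
Hessian, $W(G)=W(g+h_x)+O(|x|^4)$. We claim that
\begin{equation}\label{block}
W(G)=\sum_j\av{w_j(t_j)}-\frac14\sum_j\av{|\dot\gamma_j(t_j)|_G^2\,|dt_j|^2_G}.
\end{equation}

To see this, consider first any metric $G$ on a product of two factors which makes them orthogonal. Let
$R_j$, $A_j$ and $H_j=\tr A_j$ be the scalar curvatures, second fundamental forms and mean curvature
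vectors of the two families of slices, and let $H=H_1+H_2$. By Walczak's formula \cite{wal}, the sum of
the mixed sectional curvatures in an adapted orthonormal frame is $\dv H+|H|^2-|A_1|^2-|A_2|^2$. With the
Gauss equation this gives
\[
R_G=R_1+R_2+2\dv H+|H|^2-|A_1|^2-|A_2|^2 .
\]
Now $F_G=F_1+F_2$, where $F_j$ is formed on each slice from the induced metric, and $-H_j$ is the normal
component of $\nabla F_j$. Thus $H+\nabla F_G=\nabla^1F_1+\nabla^2F_2$, with $\nabla^j$ the gradient
along the $j$th slices. Since $\av{\dv H}=\av{dF_G(H)}$, we obtain
\[
W(G)=\sum_{j=1,2}\av{R_j+|\nabla^jF_j|^2+F_j-|A_j|^2}.
\]
Up to sign, $A_j$ is half the normal derivative of the slice metric. Splitting off one factor at a time
proves \eqref{block}.

We now expand \eqref{block} modulo $O(|x|^4)$. The $u_i$ have mean zero and depend on different factors,
so
\[
\av{w_j(t_j)}=w_j(0)+\sum_{i\neq j}\Big(e_j(0)\sigma_ix_{ij}^2+\frac{\tau_j-n_j}3\,\tau_ix_{ij}^3\Big).
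\]
Also $|dt_j|_G^2=\sum_{i\neq j}x_{ij}^2\left(|du_i|^2-2t_i\,\ri_i(\nabla u_i,\nabla u_i)\right)$. So the
$j$th term subtracted in \eqref{block} is
\begin{multline*}
\sum_{i\neq j}x_{ij}^2\Big(\av{e_j(t_j)|du_i|^2}-2\av{t_i|\ri_j|^2}\av{\ri_i(\nabla u_i,\nabla u_i)}\Big)\\
=\sum_{i\neq j}x_{ij}^2\Big(e_j(0)\sigma_i+\frac{\tau_j-n_j}4\,\tau_ix_{ij}-p_ip_jx_{ji}\Big),
\end{multline*}
by Lemma \ref{curve} and \eqref{moments}. The quadratic terms cancel, and the cubic terms add up to
$C(x)$.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{proofB}

By Lemma \ref{large} and Proposition \ref{reduce}, we have $\Gamma$-invariant solutions of \eqref{rh}
converging to $(g,u)$, with $0\neq\ep_\nu\to0$. We suppress the index $\nu$ where possible, and fix
$\alpha\in(0,1)$.

\subsection*{Choice of gauge}
We use the weighted form of Ebin's slice argument (cf.\ \cite{ps}). The operator
$\xi\mapsto\dv_u\Lie_\xi g$ is elliptic and self-adjoint. Its kernel consists of the Killing fields, and
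the image of $\dv_u$ is orthogonal to them. Apply the implicit function theorem to the equation
$\dv_u((\exp\xi)^*g_\nu-g)=0$, for $\Gamma$-invariant $\xi\in C^{5,\alpha}$ orthogonal to the Killing
fields. After pulling back by the resulting diffeomorphisms, we have
\[
g_\nu=g+h,\qquad F_\nu=F_{g+h}+\phi,\qquad \dv_uh=0 .
\]
Here $y=(h,\phi)$ is $\Gamma$-invariant and tends to $0$ in $C^{4,\alpha}$, while $\psi\to u^2/4$ in
$C^{2,\alpha}$. The map $\Psi(h,\phi)=S(g+h,F_{g+h}+\phi)$ is smooth from a neighborhood of $0$ in
$C^{4,\alpha}$ to $C^{2,\alpha}$, and its differential at any point is given by \eqref{lin}.

Decompose $y=y^\circ+y'$ into its split part $y^\circ=(h^\circ,\phi^\circ)=(\pi h,\pi\phi)$ and its mixed
part $y'=(h',\phi')$. Put
\[
\delta=\|y'\|_{C^{4,\alpha}}+|\ep|>0 .
\]
We know that $y^\circ\to0$, but assume nothing about its size relative to $\delta$. The metric
$g^\circ=g+h^\circ$ is a product, and $F^\circ=F_{g^\circ}+\phi^\circ$ is a sum of functions $F_i^\circ$
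on the factors. Hence $S^\circ=\Psi(y^\circ)$ is split. Expanding \eqref{rh} about $y^\circ$ gives, in
$C^{2,\alpha}$,
\begin{equation}\label{taylor}
S^\circ+D\Psi_{y^\circ}(y')+\tfrac12D^2\Psi_0(y',y')=\tfrac14\ep^2u^2g+o(\delta^2).
\end{equation}

\subsection*{The mixed part}
We have $D\Psi_{y^\circ}(y')=D\Psi_0(y')+o(\delta)$. As $\dv_uh'=0$, the tensor
$D\Psi_0(y')=-\frac12Lh'+\nabla d\phi'$ is mixed. Applying $\pi$ and $1-\pi$ to \eqref{taylor} therefore
yields
\begin{equation}\label{small}
S^\circ=o(\delta),\qquad -\tfrac12Lh'+\nabla d\phi'=o(\delta)\qquad\text{in }C^{2,\alpha}.
\end{equation}
Take $\dv_u$ of the second relation. Since $\dv_uLh'=0$ and
$\dv_u\nabla d\phi'=d(\Delta_u\phi'+\phi'/2)$, and $\phi'$ has mean zero, we get
$\Delta_u\phi'+\phi'/2=o(\delta)$ in $C^{2,\alpha}$. By Proposition \ref{spectrum}(i), $1/2$ is not an
eigenvalue of $-\Delta_u$ on $M$. So $\phi'=o(\delta)$ in $C^{4,\alpha}$, and then $Lh'=o(\delta)$ in
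$C^{2,\alpha}$.

By Schauder estimates, $h'$ differs by $o(\delta)$ in $C^{4,\alpha}$ from its projection to the
finite-dimensional space $\ker L$. Passing to a subsequence and using Proposition \ref{mixed}, we obtain
\begin{equation}\label{limit}
y'/\delta\to(h_x,0)\ \text{ in }C^{4,\alpha},\qquad \ep^2/\delta^2\to\eta\geq0,
\end{equation}
with $x$ as in that proposition. Moreover $\|h_x\|_{C^{4,\alpha}}+\sqrt\eta=1$, so
$(x,\eta)\neq(0,0)$.

\subsection*{The obstruction}
Fix $i\neq j$. Let $\av{\,\cdot\,}^\circ$ denote the mean value for the product measure
$e^{-F^\circ}dV_{g^\circ}$, with inner products inside it taken using $g^\circ$. Let $\ri^\circ$,
$L^\circ$ and $\dv^\circ$ be the Ricci tensor, the operator $L$ and the weighted divergence of
$(g^\circ,F^\circ)$. We test \eqref{taylor} against
\[
k^\circ=2\left(F_i^\circ-\av{F_i^\circ}^\circ\right)\ri_j^\circ ,
\]
which converges to $k=2u_i\ri_j$.

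First, $\av{S^\circ\cdot k^\circ}^\circ=0$ exactly, because $S^\circ\cdot\ri_j^\circ$ is a function on
$X_j$, while the remaining factor of $k^\circ$ is a function of mean zero on $X_i$.

Next, apply \eqref{err} on $X_i$ and on $X_j$. The right-hand sides of those identities are bounded by a
multiple of $\|S^\circ\|_{C^2}$, which is $o(\delta)$ by \eqref{small}. The function
$(\Delta_{F^\circ}+1)(F_i^\circ-\av{F_i^\circ}^\circ)$ has mean zero and differential $o(\delta)$, so it is
$o(\delta)$. So are $L^\circ\ri_j^\circ-\ri_j^\circ$ and $\dv^\circ\ri_j^\circ$. It follows that
$L^\circ k^\circ$ and $\dv^\circ k^\circ$ are $o(\delta)$ in $C^0$. By \eqref{lin} and integration by
parts,
\begin{multline*}
\av{D\Psi_{y^\circ}(y')\cdot k^\circ}^\circ\\
=\av{-\tfrac12h'\cdot L^\circ k^\circ+(S^\circ h')\cdot k^\circ
-(\dv^\circ h'+d\phi')\cdot\dv^\circ k^\circ}^\circ=o(\delta^2).
\end{multline*}
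Thus the first two terms of \eqref{taylor} do not contribute. Dividing by $\delta^2$ and using
\eqref{limit}, we get
\begin{equation}\label{obs}
\tfrac12\av{D^2\Psi_0\big((h_x,0),(h_x,0)\big)\cdot k}=\tfrac\eta4\av{u^2\tr k}.
\end{equation}

Since $\Psi(0)=0$ and $D\Psi_0(h_x,0)=0$, formula \eqref{first} shows that the left-hand side is the
coefficient of $t^2$ in $-dW_{g+th_x}(k)$. By Proposition \ref{third} it equals
\[
-\frac{\partial C}{\partial x_{ij}}
=\frac{\tau_i(n_j-\tau_j)}4\,x_{ij}^2-p_ip_j\left(2x_{ij}x_{ji}+x_{ji}^2\right).
\]
For the right-hand side, \eqref{moments} and the relation $\sigma=p+\tau/2$ give
\[
\tfrac14\av{u^2\tr k}=\tfrac12\av{u^2u_iR_j}
=\frac{\tau_i}2\Big(\frac{n_j}2-\sigma_j\Big)+\sigma_ip_j
=\frac{\tau_i(n_j-\tau_j)}4+p_ip_j .
\]
Hence \eqref{obs} is Equation \eqref{system}. This proves Theorem \ref{B}.\qed

\section{Two K\"ahler-Ricci solitons with $b_2=1$}\label{examples}

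Let $\mathbf G$ be one of the complex groups $Sp(4,\mathbb C)$ and $G_2$, with compact form $K$. Let
$V_1$, $V_2$ be its fundamental representations, with highest weights $\omega_1$, $\omega_2$ and highest
weight vectors $v_1$, $v_2$. Set
\[
X=\overline{\mathbf G\cdot[v_1+v_2]}\subset\mathbb P(V_1\oplus V_2).
\]
The group $\mathbb C^*$ acts on $X$ by scaling $V_2$. We use the following results.
\begin{itemize}
\item (Pasquier \cite[Section 1]{pas}.) The variety $X$ is a smooth horospherical Fano variety of Picard
number one, of complex dimension $5$ or $7$ respectively. The fixed set of $\mathbb C^*$ consists of the
two closed orbits $\mathbf G\cdot[v_1]$ and $\mathbf G\cdot[v_2]$, each of complex codimension two. The
group $\mathrm{Aut}(X)$ is connected, and the image of $\mathbf G\times\mathbb C^*$ is a Levi subgroup.
\item (Delcroix \cite{delc}; see also \cite{delg}.) Every smooth horospherical Fano variety admits a
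K\"ahler-Ricci soliton.
\item (Tian and Zhu \cite{tz1,tz2}.) A normalized K\"ahler-Ricci soliton on a Fano manifold is unique up
to the identity component of the automorphism group, and its stabilizer there is a maximal compact
subgroup.
\end{itemize}
In particular, $X$ is simply connected and $b_2(X)=1$.

\begin{Lemma}\label{chi}
There is a normalized K\"ahler-Ricci soliton $(g,u)$ on $X$, invariant under $K\times S^1$, with an
antiholomorphic isometry $\chi$ such that:
\begin{enumerate}
\item[(i)] $\chi$ has no fixed point, $\chi^4=\mathrm{id}$, and $\chi^2=\mathrm{id}$ if $\mathbf G=G_2$;
\item[(ii)] every Killing potential fixed by $\chi$ generates a multiple of the $S^1$-action field.
\end{enumerate}
\end{Lemma}

\begin{proof}
Each $V_i$ is self-dual, so it carries a $K$-equivariant antilinear map with square $\pm1$. For $G_2$
both signs are $+$. Let $\chi$ be the direct sum of these maps. It normalizes $\mathbf G$ and sends
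$v_1$, $v_2$ to lowest weight vectors. As the maximal torus rescales $v_1$ and $v_2$ independently,
$\chi[v_1+v_2]$ lies in the open orbit, and so $\chi$ preserves $X$. By the Iwasawa decomposition, each
point of $X$ is a $K$-translate of some $[z_1v_1+z_2v_2]$. This line is orthogonal to its image under
$\chi$, which proves (i).

The group of all holomorphic and antiholomorphic automorphisms of $X$ has two components and acts on the
set of normalized solitons. By the results of Tian and Zhu, a stabilizer meets both components and is a
maximal compact subgroup. Every compact subgroup is conjugate into it. So some normalized soliton is
invariant under the compact group generated by $K\times S^1$ and $\chi$.

By the description of $\mathrm{Aut}(X)$, the holomorphic Killing fields of this soliton form the Lie
algebra of $K\times S^1$. The map $\chi$ reverses the K\"ahler form, commutes with $K$ and inverts $S^1$.
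Hence it acts by $-1$ on the mean zero potentials coming from $K$, and by $+1$ on those coming from
$S^1$. This proves (ii).
\end{proof}

\begin{Proposition}\label{estimate}
This soliton is not Einstein. With $d=\dim_{\mathbb R}X\in\{10,14\}$, it satisfies
\[
|u|<1.1,\qquad 0<\tau(d-\tau)<12p^2 .
\]
\end{Proposition}

\begin{proof}
Let $s$ be a nonzero Killing potential of mean zero generating a multiple of the $S^1$-action field. The
circle acts freely off its two fixed components, which have equal codimension. So $\Delta s$ takes
opposite values at the minimum and the maximum of $s$. By Proposition \ref{spectrum}(i), whose proof does
not use the bound on $u$, we have $\Delta_us=-s$. Hence $\min s=-\max s$, and we scale $s$ to have range
$[-2,2]$. As $u$ is a Killing potential fixed by $\chi$, we have $u=cs$ for a constant $c$.

The push-forward of $dV_g$ under $s$ is a Duistermaat-Heckman measure. Up to scale, it is the limiting
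distribution of the circle weights in the homogeneous coordinate ring of $X$. The degree $l$ part of this
ring is the sum of the duals of the irreducible representations with highest weights
$l_1\omega_1+l_2\omega_2$, where $l_1+l_2=l$, and the circle weight is $\pm l_2$. For a suitable
numbering, the leading term of Weyl's dimension formula is proportional to
\[
l_1l_2(l_1+l_2)(l_1+2l_2)\quad\text{or}\quad l_1l_2(l_1+l_2)(l_1+2l_2)(l_1+3l_2)(2l_1+3l_2),
\]
for $Sp(4,\mathbb C)$ and $G_2$ respectively. Fix the sign of $s$ so that $l_1:l_2=(2-s):(2+s)$. The
density of $s$ under $e^{-u}dV_g$ is then proportional to
\[
(4-s^2)\,e^{-cs}\prod_{m\in I}(1+s/m)=(4-s^2)\,E(s)\,e^{\beta(s)},
\]
where $I=\{6\}$ or $I=\{4,6,10\}$, and
\[
E(s)=\prod_{m\in I}(1-s^2/m^2)^{1/2},\qquad \beta(s)=\sum_{m\in I}\operatorname{artanh}(s/m)-cs .
\]
The function $E$ is even, with $4/5\leq E\leq1$. The function $\beta$ is odd, and $\beta(s)/s$ is
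strictly increasing on $(0,2]$.

The condition $\av s=0$ reads $\int_0^2s(4-s^2)E\sinh\beta\,ds=0$. So $\beta$ changes from negative to
positive at some $s_0\in(0,2)$. It follows that $\av{s^3}=\av{s(s^2-s_0^2)}>0$. It also follows that
$c_0<c<c_1$, where $c_0=\sum 1/m$ and $c_1=\frac12\sum\operatorname{artanh}(2/m)$. Explicitly,
\[
(c_0,c_1)=\left(\tfrac16,\tfrac14\log2\right)\qquad\text{or}\qquad
(c_0,c_1)=\left(\tfrac{31}{60},\tfrac12\log3\right).
\]
In both cases $c_1<0.55$ and $c_1-c_0<c_0/15$. Thus $u$ is nonconstant, $|u|<1.1$ and $0<\tau<d$.
Furthermore $|\beta(s)|\leq c|s|/15<0.08$.

Since $4/5\leq E\cosh\beta\leq1.01$, and $s^2$ has mean $4/5$ for the density $4-s^2$, we get
$\av{s^2}>3/5$. That is, $c^2<5\sigma/3$. Since $|\sinh\beta|\leq|\beta|\cosh\beta$, we also get
$\av{s^3}\leq\frac c{15}\av{s^4}\leq\frac{4c}{15}\av{s^2}$. Therefore
\[
\tau\leq\tfrac4{15}c^2\sigma<\min\left\{\tfrac49\sigma^2,\ \tfrac1{10}\sigma\right\}.
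\]
So $p>0.95\,\sigma$, and $\tau(d-\tau)<\frac{56}9\sigma^2<10\sigma^2<12p^2$.
\end{proof}

\section{Proof of Theorem \ref{A}}

Let $X$ and $\chi$ be as in Section \ref{examples}. Suppose first that $\mathbf G=Sp(4,\mathbb C)$. Let
$\zeta$ be the isometry of $\mathbb RP^3=S^3/\{\pm1\}$ induced by multiplication by $e^{\pi\sqrt{-1}/8}$
on $S^3\subset\mathbb C^2$. It generates a free action of $\mathbb Z_8$. Put
\[
M=X\times X\times\mathbb RP^3,\qquad \iota(y_1,y_2,y_3)=(y_2,\chi y_1,\zeta y_3),
\]
so that $\dim M=23$. For $n\geq25$, add a factor $\mathbb RP^{n-23}$ on which $\iota$ acts trivially. As
$\chi^4=\mathrm{id}$, the map $\iota$ generates a group $\Gamma\cong\mathbb Z_8$, which acts freely.

If $\mathbf G=G_2$, put instead
\[
M=X\times X,\qquad \iota(y_1,y_2)=(y_2,\chi y_1),
\]
so that $\dim M=28$. Here $\iota^2=(\chi,\chi)$ is an involution without fixed points, so $\iota$
generates a freely acting group $\Gamma\cong\mathbb Z_4$.

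In each case, give $M$ the product of the normalized solitons. The group $\Gamma$ preserves the metric
and the potential, so $M/\Gamma$ is a compact shrinking gradient Ricci soliton. In the $G_2$ case it is
locally K\"ahler, with fundamental group $\mathbb Z_4$. The element $\iota^2$ preserves all factors and
acts by $\chi$ on both copies of $X$. Hence, by Lemma \ref{chi} and Proposition \ref{estimate}, $M$ and
$\Gamma$ satisfy the hypotheses of Theorem \ref{B}.

Suppose that every $C^\infty$ neighborhood of the soliton metric on $M/\Gamma$ contains a quasi-Einstein
metric. Lifting a convergent sequence of such metrics to $M$, we obtain a nonzero solution $(x,\eta)$ of
\eqref{system} as in Theorem \ref{B}. Because $\iota$ exchanges the two copies of $X$, we have
$x_{12}=x_{21}$. The equation for $(i,j)=(1,2)$ becomes
\[
\big(12p^2-\tau(d-\tau)\big)\,x_{12}^2+\big(4p^2+\tau(d-\tau)\big)\,\eta=0 .
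\]
Both coefficients are positive by Proposition \ref{estimate}, and $\eta\geq0$. So
$x_{12}=x_{21}=\eta=0$. If $i\in\{1,2\}$ and $X_j$ is a real projective space, then $\tau_j=p_j=0$, and
\eqref{system} reduces to $\tau n_jx_{ij}^2=0$. So $x_{ij}=0$. All remaining entries of $x$ vanish, since
their first index is that of an Einstein factor. Thus $(x,\eta)=(0,0)$, a contradiction. This proves
Theorem \ref{A}.\qed

\begin{thebibliography}{99}

\bibitem{bhjm} W. Batat, S. J. Hall, A. Jizany and T. Murphy, {\em Conformally K\"ahler geometry and
quasi-Einstein metrics}, M\"unster J. Math. 8 (2015); arXiv:1502.07140.

\bibitem{bes} A. L. Besse, {\em Einstein manifolds}, Springer, Berlin, 1987.

\bibitem{bohm} C. B\"ohm, {\em Inhomogeneous Einstein metrics on low-dimensional spheres and other
low-dimensional spaces}, Invent. Math. 134 (1998).

\bibitem{case1} J. S. Case, {\em Smooth metric measure spaces and quasi-Einstein metrics}, Internat. J.
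Math. 23 (2012); arXiv:1011.2723.

\bibitem{case2} J. S. Case, {\em The energy of a smooth metric measure space and applications},
arXiv:1011.2728.

\bibitem{csw} J. Case, Y.-J. Shu and G. Wei, {\em Rigidity of quasi-Einstein metrics}, Differential Geom.
Appl. 29 (2011); arXiv:0805.3132.

\bibitem{dww} X. Dai, X. Wang and G. Wei, {\em On the stability of K\"ahler-Einstein metrics},
arXiv:math/0504527.

\bibitem{delc} T. Delcroix, {\em K-stability of Fano spherical varieties}, Ann. Sci. \'Ec. Norm. Sup\'er.
53 (2020).

\bibitem{delg} F. Delgove, {\em K\"ahler-Ricci solitons on horospherical manifolds}, arXiv:1710.05623.

\bibitem{fut} A. Futaki, {\em K\"ahler-Einstein metrics and integral invariants}, Lecture Notes in Math.
1314, Springer, Berlin, 1988.

\bibitem{hall} S. J. Hall, {\em Quasi-Einstein metrics on hypersurface families}, J. Geom. Phys. 64
(2013); arXiv:1204.6430.

\bibitem{hm} S. J. Hall and T. Murphy, {\em On the linear stability of K\"ahler-Ricci solitons}, Proc.
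Amer. Math. Soc. 139 (2011); arXiv:1008.1023.

\bibitem{kk} D.-S. Kim and Y. H. Kim, {\em Compact Einstein warped product spaces with nonpositive scalar
curvature}, Proc. Amer. Math. Soc. 131 (2003).

\bibitem{koiso1} N. Koiso, {\em Rigidity and infinitesimal deformability of Einstein metrics}, Osaka J.
Math. 19 (1982).

\bibitem{koiso2} N. Koiso, {\em Einstein metrics and complex structures}, Invent. Math. 73 (1983).

\bibitem{kr} K. Kr\"oncke, {\em Rigidity and infinitesimal deformability of Ricci solitons}, J. Geom.
Anal. 26 (2016); arXiv:1408.6751.

\bibitem{lt} L. Lavoyer and A. Thompson, {\em Linear stability of steady and expanding K\"ahler-Ricci
solitons}, arXiv:2609.21472.

\bibitem{lpp} H. L\"u, D. N. Page and C. N. Pope, {\em New inhomogeneous Einstein metrics on sphere
bundles over Einstein-K\"ahler manifolds}, Phys. Lett. B 593 (2004).

\bibitem{mas} G. Maschler, {\em Conformally K\"ahler base metrics for Einstein warped products},
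Differential Geom. Appl. 29 (2011).

\bibitem{no} K. Naff and T. Ozuch, {\em Linear stability and instability of K\"ahler Ricci solitons},
arXiv:2511.15885.

\bibitem{pas} B. Pasquier, {\em On some smooth projective two-orbit varieties with Picard number $1$},
Math. Ann. 344 (2009); arXiv:0801.3534.

\bibitem{per} G. Perelman, {\em The entropy formula for the Ricci flow and its geometric applications},
arXiv:math/0211159.

\bibitem{ps} F. Podest\`a and A. Spiro, {\em On moduli spaces of Ricci solitons}, J. Geom. Anal. 25
(2015); arXiv:1302.4307.

\bibitem{sz} A. Sun and J. J. Zhu, {\em Rigidity of spherical product Ricci solitons}, arXiv:2108.02326.

\bibitem{tz1} G. Tian and X. Zhu, {\em Uniqueness of K\"ahler-Ricci solitons}, Acta Math. 184 (2000).

\bibitem{tz2} G. Tian and X. Zhu, {\em A new holomorphic invariant and uniqueness of K\"ahler-Ricci
solitons}, Comment. Math. Helv. 77 (2002).

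\bibitem{wal} P. Walczak, {\em An integral formula for a Riemannian manifold with two orthogonal
complementary distributions}, Colloq. Math. 58 (1990).

\end{thebibliography}

\end{document}
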